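\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tor}{\operatorname{tor}}

\begin{document}
\title{Milnor's product conjecture without regularity conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F:(\R^n,0)\to(\R^k,0)$ be an analytic germ and let $\phi$ be obtained by forgetting one of its components. Dutertre and Ara\'ujo dos Santos proved, under Milnor's conditions (a) and (b), that the Milnor fibre of $\phi$ is the product of that of $F$ with an interval. We remove both conditions: it suffices that the Milnor tube of $F$ in the closed ball be a Serre fibration. If the tube is topologically locally trivial, the product formula extends from projections to continuous subanalytic germs. The formula can fail if the fibration exists only in the open ball, even when it is smooth and all the compact Milnor fibres of $F$ are diffeomorphic. We also compute the cohomology of the links of the projections of $F$.
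\end{abstract}

\maketitle

\section{Introduction}

Milnor \cite{Mi1} associated a fibre bundle with every real polynomial germ $F=(f_1,\ldots,f_k):(\R^n,0)\to(\R^k,0)$ having an isolated critical point. Denote its fibre by $M_F$. The germ $\phi=(f_1,\ldots,f_{k-1})$ is of the same kind, and he proposed the following relation.

\begin{conjecture}[\cite{Mi1}, page 100]
$M_\phi$ is homeomorphic to $M_F\times[-1,1]$.
\end{conjecture}

For isolated critical points this was proved in King's thesis (see the account in \cite{MS}, and also the work of Jacquemard quoted in \cite{DA}). Dutertre and Ara\'ujo dos Santos treated non-isolated singularities, using the conditions (a) and (b) of Massey \cite{Ma}. For a set $I\subset\{1,\ldots,k\}$ with $l\ge1$ elements, write $f_I=(f_i)_{i\in I}$ and let $\mathcal L_I$ be the link of $f_I^{-1}(0)$.

\begin{theorem}[\cite{DA}]\label{old}
If the analytic germ $F$ satisfies (a) and (b), then $M_\phi$ is homeomorphic to $M_F\times[-1,1]$, and
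\begin{equation}\label{euler}
\chi(\mathcal L_I)=\chi(S^{n-1})+(-1)^n\chi(S^{l-1})\chi(M_F).
\end{equation}
\end{theorem}

Menegon Neto and Seade \cite{MS} obtained a diffeomorphism for germs with an isolated critical value and a smooth Milnor fibration in the closed ball. Smoothness up to the boundary forces the fibres to be transverse to the sphere, so these germs still satisfy (a) and (b). The boundaries of the fibres of the $f_I$ are studied in \cite{AMRSS}. Composite germs $G\circ F$ and their fibres are studied in \cite{CT,ADRS,CJT} under tameness assumptions, which are versions of (b). In particular, Chen, Joi\c ta and Tib\u ar \cite{CJT} describe the fibre of $G\circ F$, stratum by stratum and up to homotopy, as a bundle over the fibre of $G$.

The conjecture makes sense for any germ that has a Milnor fibration, smooth or not, and we decide it in that generality. The answer depends on whether the fibration is required in the closed ball or only in the open ball.

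In the closed ball the conjecture is true, and even local triviality is unnecessary. If the Milnor tube of an analytic germ $F$ is a \emph{Serre fibration}, then the non-singular Milnor fibres satisfy
$$M_{f_I}\cong M_F\times D^{k-l}$$
for every $l<k$ (Theorem \ref{main}). Here $\cong$ means homeomorphic and $D^p$ is the closed unit ball. If the tube is topologically locally trivial, then
$$M_{G\circ F}\cong M_F\times M_G$$
for every continuous subanalytic germ $G$, apart from those which, like $G(y)=|y|^2$, send a whole punctured neighbourhood into one half-branch (Theorem \ref{composite}). No tameness is assumed for $F$, $G$ or $G\circ F$.

In the open ball the conjecture is false. For all $k\ge2$ and $n\ge k+10$ we construct a polynomial germ which satisfies (a), has a smooth Milnor fibration in the open ball, and has a compact Milnor fibre $M_F$ well defined up to diffeomorphism, but for which $M_\phi\not\cong M_F\times[-1,1]$ (Theorem \ref{counter}). The obstruction is a Whitehead torsion. We do not claim that the number $10$ is optimal.

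Formula \eqref{euler} holds in both settings, and for $l<k$ we refine it to a computation of the integral cohomology of $\mathcal L_I$ (Theorem \ref{links}).

Without (a) and (b) the Morse theory of \cite{DA} is not available. We use instead dual cells in the manner of Cohen \cite{Co1}, together with the relation between PL Serre fibrations and contractible point inverses that is basic in Hatcher's work \cite{Ha}. The counterexample rests on the phenomenon found by Milnor in \cite{Mi2}. King \cite{Ki} used torsion in a related way for families of germs.

Section 2 fixes the definitions. Section 3 expresses the Milnor fibre of any composite as a pull-back, and Section 4 contains the topological argument on Serre fibrations. The product formulae are proved in Section 5 and the results on links in Section 6. Section 7 is devoted to the counterexample, and Section 8 gives examples that separate our hypotheses from the earlier ones.

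\section{Milnor tubes and Milnor fibres}

Subanalytic means globally subanalytic. We refer to \cite{Cos} for curve selection, cell decomposition, Hardt's triviality theorem and the local conic structure. We write $B_\epsilon$, $\mathring B_\epsilon$ and $S_\epsilon$ for the closed ball, the open ball and the sphere of radius $\epsilon$ about the origin. Let $F:(\R^n,0)\to(\R^k,0)$ be a continuous subanalytic germ.

\begin{definition}
The \emph{closed tube} of $F$ is the map
$$F:B_\epsilon\cap F^{-1}(B_\delta\setminus\{0\})\longrightarrow B_\delta\setminus\{0\}.$$
The \emph{open tube} is obtained by replacing $B_\epsilon$ with $\mathring B_\epsilon$. We say that a tube is a Serre fibration, or a bundle, if this holds for $0<\delta\ll\epsilon\ll1$. A \emph{bundle} is a topologically locally trivial map.
\end{definition}

For $F$ analytic, let $V=F^{-1}(0)$ and let $\Sigma_F$ and $\Sigma_{F,\rho}$ be the critical sets of $F$ and of $(F,|x|^2)$. Conditions (a) and (b) are the inclusions of germs
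$$\text{(a)}\quad\Sigma_F\subset V,\qquad\qquad\text{(b)}\quad V\cap\overline{\Sigma_{F,\rho}\setminus V}\subset\{0\}.$$
Together they imply that both tubes are smooth bundles \cite{Ma}.

The next definition applies whether or not there is a fibration.

\begin{definition}
An \emph{arc} is an injective continuous subanalytic map $\beta:[0,1]\to\R^k$ with $\beta(0)=0$. The Milnor fibre and the open Milnor fibre of $F$ along $\beta$ are
$$M_F(\beta)=B_\epsilon\cap F^{-1}(\beta(t)),\qquad \mathring M_F(\beta)=\mathring B_\epsilon\cap F^{-1}(\beta(t)),\qquad 0<t\ll\epsilon\ll1.$$
For $F$ analytic, $\beta$ is \emph{regular} if $\beta(t)$ is a regular value of some fixed representative of $F$ for all small $t>0$.
\end{definition}

By Hardt's theorem these two spaces are well defined up to homeomorphism and are homotopy equivalent. If $k\ge2$ and the closed (resp.\ open) tube is a bundle, then $M_F(\beta)$ (resp.\ $\mathring M_F(\beta)$) is its fibre for every $\beta$, and we omit $\beta$. Almost every ray is regular, by Sard's theorem. Under (a), every arc is regular, both for $F$ and for each $f_I$.

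\section{Subanalytic neighbourhoods and composite germs}

We first show that a Milnor fibre along an arc does not depend on the shape of the ball. Interpolating between two distance functions is a classical device; compare \cite{Du}.

\begin{lemma}\label{control}
Let $X\ni0$ be a compact subanalytic set and let $\tau,\rho_0,\rho_1:X\to[0,\infty)$ be continuous and subanalytic, with $\tau(0)=0$ and $\rho_0^{-1}(0)=\rho_1^{-1}(0)=\{0\}$. For $0<t\ll\epsilon\ll1$, some homeomorphism of $X_t=\tau^{-1}(t)$ takes $\{\rho_0\le\epsilon\}$ onto $\{\rho_1\le\epsilon\}$ and $\{\rho_0<\epsilon\}$ onto $\{\rho_1<\epsilon\}$.
\end{lemma}

\begin{proof}
Replacing $X$ by a graph, we may assume that the three functions are restrictions of linear forms. Take a subanalytic Whitney stratification of $X$ which is compatible with $X_0$ and satisfies Thom's condition $(a_\tau)$. It exists because $\tau$ is real-valued \cite{Loi}. Put $\rho_s=(1-s)\rho_0+s\rho_1$.

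Let $\Gamma$ be the set of $x\neq0$ such that $d\rho_s$ vanishes on the tangent space to the stratum at $x$ for some $s\in[0,1]$. Along a subanalytic curve leaving $0$, both $\rho_0$ and $\rho_1$ have positive derivative near $0$. By curve selection, $0\notin\overline\Gamma$. Fix $\epsilon$ so small that no level $\{\rho_s=\epsilon\}$ meets $\Gamma$.

For small $t>0$ the stratification induces a Whitney stratification of $X_t$. We claim that $\epsilon$ is then a regular value of every $\rho_s$ on every stratum of $X_t$. Otherwise there are critical points $x_j\in X_{t_j}$ of $\rho_{s_j}$ on the level $\epsilon$, with $t_j\to0$, $s_j\to s$ and $x_j\to x\in X_0$. Condition $(a_\tau)$ gives $x\in\Gamma$, while $\rho_s(x)=\epsilon$, a contradiction.

Hence the hypersurface $\{(x,s):\rho_s(x)=\epsilon\}$ cuts $X_t\times[0,1]$ into a Whitney stratified set on which $s$ is a proper stratified submersion. Thom's first isotopy lemma gives the homeomorphism.
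\end{proof}

\begin{remark}\label{transv}
Let $F$ be analytic and $\beta$ regular. Apply the claim in this proof to a compact neighbourhood of $0$ in $F^{-1}(\beta([0,1]))$, with $\tau=\beta^{-1}\circ F$ and $\rho_0=\rho_1=|x|$. It shows that $\beta(t)$ is also a regular value of $F|_{S_\epsilon}$ for $0<t\ll\epsilon\ll1$. So $M_F(\beta)$ is a compact analytic manifold with boundary, with interior $\mathring M_F(\beta)$.
\end{remark}

\begin{proposition}\label{pullback}
Let $F:(\R^n,0)\to(\R^k,0)$ and $G:(\R^k,0)\to(\R^l,0)$ be any continuous subanalytic germs and let $\gamma$ be an arc in $\R^l$. For $0<t\ll\eta\ll\epsilon\ll1$,
\begin{align*}
M_{G\circ F}(\gamma)&\cong B_\epsilon\cap F^{-1}\big(B_\eta\cap G^{-1}(\gamma(t))\big),\\
\mathring M_{G\circ F}(\gamma)&\cong \mathring B_\epsilon\cap F^{-1}\big(\mathring B_\eta\cap G^{-1}(\gamma(t))\big).
\end{align*}
The set of admissible triples $(\epsilon,\eta,t)$ may be taken open.
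\end{proposition}

\begin{proof}
By Hardt's theorem and cell decomposition, the topological types of the right-hand sides are constant on an open cell
$$0<\epsilon<\epsilon_0,\qquad 0<\eta<\eta_0(\epsilon),\qquad 0<t<t_0(\epsilon,\eta),$$
where $\eta_0$ and $t_0$ are positive, continuous and subanalytic. For some integer $N$ we have $\epsilon^N<\eta_0(\epsilon)$ for all small $\epsilon$, so it suffices to treat $\eta=\epsilon^N$. Now apply Lemma \ref{control} to a compact neighbourhood of $0$ in $(G\circ F)^{-1}(\gamma([0,1]))$, with $\tau=\gamma^{-1}\circ G\circ F$, $\rho_0=|x|$ and $\rho_1=\max(|x|,|F|^{1/N})$.
\end{proof}

\section{Serre fibrations on manifolds with boundary}

The following fact is well known.

\begin{lemma}\label{contractible}
Let $C$ and $C'$ be compact contractible manifolds of the same dimension $d$. Every homeomorphism $\partial C\to\partial C'$ extends to a homeomorphism $C\to C'$.
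\end{lemma}

\begin{proof}
For $d\le3$ both are balls (see \cite{MT} for $d=3$), and we extend by coning. For $d\ge4$, glue $C$ and $C'$ to the two ends of $\partial C\times[0,1]$, using the given homeomorphism. The result is a homotopy sphere, hence is homeomorphic to $\partial D^{d+1}$. This presents $D^{d+1}$ as a simply connected $h$-cobordism from $C$ to $C'$ with a product structure on its side. The structure extends, by \cite{FQ} for $d=4$ and \cite{KS} for $d\ge5$.
\end{proof}

In the rest of this section, $Y\subset\R^n$ is a compact analytic submanifold with boundary.

\begin{proposition}\label{sublevel}
Let $h:Y\to\R$ be continuous and subanalytic, and suppose that $h$ is a Serre fibration over an open interval $J$. Then the sets $\{h\le s\}$, for $s\in J$ outside a finite set, are all homeomorphic.
\end{proposition}

Nothing is assumed about the restriction of $h$ to $\partial Y$.

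\begin{proof}
By the triangulation theorem for functions \cite{Cos}, we may identify $Y$ subanalytically with a finite complex $K$ so that $h$ is affine on each simplex. By the subanalytic Hauptvermutung \cite{SY}, $K$ is a combinatorial manifold. Between two consecutive values taken at vertices, $h$ is a trivial bundle and the type of $\{h\le s\}$ is constant.

It remains to cross one of these values. After an affine change of $h$, assume that it is $0$ and that $[-2,2]\subset J$ contains no other. Subdivide $K$, adding vertices only on the levels $-2,0,2$, so that these levels become subcomplexes. Put $K_0=h^{-1}(0)$. Since $h$ is trivial near $-1$, it is enough to construct a homeomorphism
\begin{equation}\label{collar}
h^{-1}(-1)\times[0,1]\longrightarrow h^{-1}([-1,1])
\end{equation}
which is the inclusion on $h^{-1}(-1)\times\{0\}$.

\smallskip
\emph{Step 1: links.} Let $\sigma\in K_0$ and let $\Lambda$ be its link in $K$. Let $\Lambda_-,\Lambda_0,\Lambda_+$ be the full subcomplexes of $\Lambda$ on the levels $-2,0,2$. They contain all the vertices of $\Lambda$, and no edge joins $\Lambda_-$ to $\Lambda_+$. We claim that $\Lambda_+$, and by symmetry $\Lambda_-$, is contractible.

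Let $x$ be an interior point of $\sigma$. Lifting a path from $x$ shows that $\Lambda_+\ne\emptyset$. Given $f:S^j\to\Lambda_+$, put $H(u,t)=(1-t)x+tf(u)$ on $S^j\times[0,1]$ and $H=x$ on $D^{j+1}\times\{0\}$. By relative homotopy lifting, $H$ extends to $D^{j+1}\times[0,1]$ with $h\circ H(u,t)=2t$. For small $t>0$, the image of $H(\cdot,t)$ lies in the open star of $\sigma$. Keep only the barycentric coordinates of $H(\cdot,t)$ at the vertices of $\Lambda_+$, and divide them by their sum $t$. This is an extension $D^{j+1}\to\Lambda_+$ of $f$, and the claim follows.

\smallskip
\emph{Step 2: dual cells.} Form a derived subdivision of $K$, choosing the centre $\hat\alpha$ of a simplex $\alpha$ on the level $\pm1$ whenever $h(\alpha)=\pm[0,2]$. For $\sigma\in K_0$ let $W_\sigma$ be the dual cell, that is, the union of the simplices $\hat\alpha_0\cdots\hat\alpha_j$ with $\sigma\le\alpha_0<\cdots<\alpha_j$. Put $P_\sigma=W_\sigma\cap h^{-1}(-1)$. The $W_\sigma$ are PL balls with union $h^{-1}([-1,1])$. Two of them meet in the dual cell of the simplex spanned by their indices, or not at all.

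We have $\partial W_\sigma=\Lambda'\cup D$. Here $\Lambda'$ is a copy of the derived subdivision of $\Lambda$, and $D=W_\sigma\cap\partial Y$ is a ball if $\sigma\subset\partial Y$ and is empty otherwise. The complex $\Lambda'$ is the union of the derived neighbourhoods $N_-,N_0,N_+$ of $\Lambda_-,\Lambda_0,\Lambda_+$. Explicitly, a simplex $\hat\alpha_0\cdots\hat\alpha_j$ with $\alpha_0=\sigma*\lambda$ belongs to $N_*$ if and only if $\lambda$ has a vertex in $\Lambda_*$. Therefore
$$P_\sigma=N_-,\qquad N_-\cap N_+=\emptyset,\qquad N_0=\bigcup_{\sigma<\sigma'\in K_0}W_{\sigma'}.$$
By regular neighbourhood theory \cite[Chapter 3]{RS}, the sets $N_-$, $N_+$ and $N_-\cup N_0$ are PL submanifolds of codimension $0$ in $\Lambda'$. Moreover $\partial P_\sigma$ is the union, along their common boundary, of the manifolds $P_\sigma\cap\partial\Lambda'$ and
$$\dot P_\sigma=P_\sigma\cap N_0=\bigcup_{\sigma<\sigma'\in K_0}P_{\sigma'}.$$
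By Step 1, $P_\sigma$ and $N_+$ are contractible.

\smallskip
\emph{Step 3: induction.} By decreasing induction on $\dim\sigma$, we construct homeomorphisms $P_\sigma\times[0,1]\to W_\sigma$ which are the inclusion on $P_\sigma\times\{0\}$ and extend those constructed for $\sigma'>\sigma$. These two requirements already define a homeomorphism
$$U'=(P_\sigma\times\{0\})\cup(\dot P_\sigma\times[0,1])\longrightarrow U=N_-\cup N_0.$$
So $U'$ and $U$ are contractible. They are PL submanifolds of codimension $0$ in $\partial(P_\sigma\times[0,1])$ and $\partial W_\sigma$. The closures of their complements are the manifolds
$$Q'=(P_\sigma\times\{1\})\cup\big((P_\sigma\cap\partial\Lambda')\times[0,1]\big),\qquad Q=N_+\cup D,$$
with $\partial Q'=\partial U'$ and $\partial Q=\partial U$.

Clearly $Q'$ is contractible, and so is $Q$ if $D=\emptyset$. Suppose that $D\ne\emptyset$. By Alexander duality in the sphere $\partial W_\sigma$, the manifold $Q$ is acyclic. Since $N_+$ and $D$ are contractible, the Mayer--Vietoris sequence shows that $N_+\cap D$ is non-empty and connected. Hence $Q$ is simply connected, and again contractible.

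By Lemma \ref{contractible}, our homeomorphism extends to $Q'\to Q$. It is then defined on the whole boundary of $P_\sigma\times[0,1]$, and a second application of the lemma completes the inductive step. The resulting maps fit together to give \eqref{collar}.
\end{proof}

\begin{corollary}\label{ball}
Let $g:Y\to\R^p$, $p\ge1$, be analytic. Let $D\subset\R^p$ be a closed ball whose boundary is transverse to $g$ and $g|_{\partial Y}$, and suppose that $g$ is a Serre fibration over a neighbourhood of $D$. Then $g^{-1}(D)\cong g^{-1}(v)\times D^p$ for every $v\in\mathring D$ that is a regular value of $g$ and $g|_{\partial Y}$.
\end{corollary}

\begin{proof}
Define $\nu:\R^p\to\R$ by $\nu(v+s(u-v))=s$ for $u\in\partial D$ and $s\ge0$. It is a trivial bundle over $(0,\infty)$, so $h=\nu\circ g$ is a Serre fibration over an open interval containing $(0,1]$. By Ehresmann's theorem, $\{h\le s\}\cong g^{-1}(v)\times D^p$ for small $s>0$, and $\{h\le s\}\cong g^{-1}(D)$ for $s$ near $1$. Now apply Proposition \ref{sublevel}.
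\end{proof}

\section{Topology of the Milnor fibres}

From now on $k\ge2$, and $I\subset\{1,\ldots,k\}$ has $l\ge1$ elements. When $l<k$ we write $F=(f_I,g)$, after permuting the components.

\begin{theorem}[Milnor's conjecture for Serre fibrations]\label{main}
Let $F$ be an analytic germ whose closed tube is a Serre fibration, and let $l<k$. For all regular arcs $\beta$ of $F$ and $\gamma$ of $f_I$,
$$M_{f_I}(\gamma)\cong M_F(\beta)\times D^{k-l}.$$
\end{theorem}

\begin{proof}
Take $0<t\ll\eta\ll\delta\ll\epsilon\ll1$. Call a point $y\in\mathring B_\delta\setminus\{0\}$ \emph{good} if it is a regular value of $F|_{B_\epsilon}$ and $F|_{S_\epsilon}$, and put $M_y=B_\epsilon\cap F^{-1}(y)$.

By Remark \ref{transv}, $Y=B_\epsilon\cap f_I^{-1}(\gamma(t))$ is an analytic manifold with boundary. The map $g|_Y$ is a Serre fibration over a neighbourhood of the ball $D=\{v:(\gamma(t),v)\in B_\eta\}$, because there it is a restriction of the closed tube. After a small change of $\eta$, Sard's theorem makes $\partial D$ transverse to $g|_Y$ and $g|_{\partial Y}$. Let $v\in\mathring D$ be a regular value of these two maps. Then $y=(\gamma(t),v)$ is good, and Proposition \ref{pullback} and Corollary \ref{ball} give
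$$M_{f_I}(\gamma)\cong Y\cap g^{-1}(D)\cong M_y\times D^{k-l}.$$

By Remark \ref{transv}, $M_F(\beta)=M_{y'}$ for a good point $y'$. Since $k-l\ge1$, it remains to show that $M_y\times D^1\cong M_{y'}\times D^1$. Small changes of $y$ and $y'$ do not affect these manifolds. By Sard's theorem we may therefore assume that $y$ and $y'$ lie on a line $\ell$ which misses $0$ and is transverse to $F|_{B_\epsilon}$ and $F|_{S_\epsilon}$. Choose a segment $D'\subset\ell\cap\mathring B_\delta$ with good end points and with $y,y'$ in its interior. Corollary \ref{ball}, applied to $F:B_\epsilon\cap F^{-1}(\ell)\to\ell$, shows that both products are homeomorphic to $B_\epsilon\cap F^{-1}(D')$.
\end{proof}

For bundles, neither analyticity nor regularity of the arcs is needed, and the projection can be replaced by a much more general germ.

\begin{theorem}\label{composite}
Let $F:(\R^n,0)\to(\R^k,0)$ and $G:(\R^k,0)\to(\R^l,0)$ be continuous subanalytic germs. Let $\gamma$ be an arc in $\R^l$ such that $Z=G^{-1}(\gamma((0,1]))$ does not contain a punctured neighbourhood of $0$.
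\begin{itemize}
\item[(i)] If the closed tube of $F$ is a bundle, then $M_{G\circ F}(\gamma)\cong M_F\times M_G(\gamma)$.
\item[(ii)] If the open tube of $F$ is a bundle, then $\mathring M_{G\circ F}(\gamma)\cong\mathring M_F\times\mathring M_G(\gamma)$.
\end{itemize}
\end{theorem}

\begin{proof}
For small $\eta$, a homeomorphism of $(B_\eta,0)$ takes $Z\cap B_\eta$ to the punctured cone over a proper subset of $S_\eta$. So $Z\cap B_\eta$ lies in a contractible open subset of $B_\eta\setminus\{0\}$, over which every bundle is trivial. In particular the tube of $F$ is trivial over $B_\eta\cap G^{-1}(\gamma(t))$. We conclude by Proposition \ref{pullback}.
\end{proof}

The condition on $Z$ holds, for instance, whenever $0$ is not isolated in $G^{-1}(0)$. For $G(y)=|y|^2$ it fails, and Proposition \ref{pullback} gives instead the total space of the Milnor fibration of $F$ over a sphere.

\begin{corollary}\label{wh}
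Let $F$ be an analytic germ whose open tube is a bundle. Let $l<k$ and $n-l\ge6$, and let $\beta$, $\gamma$ be regular arcs of $F$, $f_I$. Then $M_{f_I}(\gamma)$ is obtained from $M_F(\beta)\times D^{k-l}$ by attaching an $h$-cobordism to its boundary. The two manifolds are homeomorphic if its Whitehead torsion vanishes.
\end{corollary}

\begin{proof}
By Theorem \ref{composite}(ii) the two compact manifolds have homeomorphic interiors. Shrinking the second along a collar embeds it in the interior of the first. The collars of the two boundaries form cofinal systems of neighbourhoods of infinity in the common interior, so the region between the boundaries is an $h$-cobordism. The last assertion is the $s$-cobordism theorem \cite{KS}.
\end{proof}

The preceding results do not require $f_I$ to have a fibration of its own. It does have one under condition (a), though not in general (Example \ref{noa}).

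\begin{proposition}\label{inherit}
Let $F$ be analytic and satisfy (a), and let $l<k$. If the closed (resp.\ open) tube of $F$ is a Serre fibration, so is that of $f_I$. If it is a bundle, that of $f_I$ is a trivial bundle.
\end{proposition}

\begin{proof}
We use Milnor's vector field argument. By (a), $f_I$ is a submersion off $V$. Curve selection, as in Lemma \ref{control}, shows that no convex combination of $d|x|$ and $d|g|$ vanishes on $\ker df_I$ at a point of $f_I^{-1}(0)\setminus V$ near $0$. For $0<\delta'\ll\eta\ll\delta\ll\epsilon\ll1$, the same holds on the compact set
$$Q=B_\epsilon\cap\{|f_I|\le\delta',\ |g|\ge\eta/2\}.$$
So near $Q$ there is a vector field, tangent to the fibres of $f_I$, along which $|x|$ and $|g|$ have positive derivative. Each orbit in $Q$ runs from $\{|g|=\eta/2\}$ to $S_\epsilon$. Shrink it, linearly in time, onto its initial part where $|g|\le\eta$, and leave the points with $|g|\le\eta/2$ fixed.

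This identifies either tube of $f_I$ with the corresponding tube of $F$, restricted to $(B_{\delta'}\setminus\{0\})\times B_\eta$ and followed by the first projection. In the open case $B_\eta$ is replaced by $\mathring B_\eta$. Both assertions follow, since this product lies in the complement of a ray in $B_\delta\setminus\{0\}$, which is contractible.
\end{proof}

\section{Cohomology of the links}

\begin{theorem}\label{links}
Let $F$ be a continuous subanalytic germ whose closed tube or open tube is a Serre fibration, and let $M_F=M_F(\beta)$ for any arc $\beta$. If $l<k$, then $S_\epsilon\setminus\mathcal L_I$ is homotopy equivalent to $M_F\times S^{l-1}$, and
$$\widetilde H^j(\mathcal L_I;\Z)\cong\widetilde H_{n-2-j}(M_F\times S^{l-1};\Z)\quad\text{for all }j.$$
Formula \eqref{euler} holds for all $l\le k$.
\end{theorem}

\begin{proof}
Put $Z=\{f_I\ne0\}$. For $0<\eta\ll\epsilon\ll1$, the sets $Z\cap B_\epsilon\cap F^{-1}(B_\eta)$ and $Z\cap\mathring B_\epsilon\cap F^{-1}(\mathring B_\eta)$ have the homotopy type of $Z\cap S_\epsilon$. Indeed, as in Proposition \ref{pullback} we may take $\eta=\epsilon^N$, so that they are sublevel sets of $\rho_1=\max(|x|,|F|^{1/N})$ in $Z$. By Hardt's theorem, the inclusions between small sublevel sets of $\rho_1|_Z$ are homotopy equivalences, and likewise for $|x|$. The two families are cofinal in each other, which proves the assertion.

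One of these two sets is the total space of a Serre fibration with homotopy fibre $M_F$ over a base homotopy equivalent to $S^{l-1}$. Hence
$$\chi(S_\epsilon\setminus\mathcal L_I)=\chi(S^{l-1})\chi(M_F).$$
If $l<k$, the inclusion of this base in $B_\delta\setminus\{0\}$ is null-homotopic, so the total space is homotopy equivalent to $M_F\times S^{l-1}$. Alexander duality in $S_\epsilon$ gives the remaining statements.
\end{proof}

\section{A counterexample in the open ball}

The torsion in Corollary \ref{wh} is a true obstruction.

\begin{theorem}\label{counter}
For all $k\ge2$ and $n\ge k+10$ there is a homogeneous polynomial map $F:\R^n\to\R^k$ with the following properties.
\begin{itemize}
\item[(i)] $F$ satisfies (a) and its open tube is a smooth bundle.
\item[(ii)] All the fibres $M_F(\beta)$ are diffeomorphic to one compact manifold $M$.
\item[(iii)] $\phi=(f_1,\ldots,f_{k-1})$ satisfies (a) and (b), and $M_\phi$ is not homeomorphic to $M\times[-1,1]$.
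\end{itemize}
\end{theorem}

We begin with a general construction, which homogenizes an odd map as Looijenga does in \cite{Loo}. Write $x=(y,z)\in\R^k\times\R^m$. Let $q(z)$ be an even polynomial, positive on $D^m$, and put
$$R(z)=\sqrt{1-|z|^2}\,q(z),\qquad N_r=\{z\in D^m:R(z)\ge r\}.$$
Let $0<b<c<a$, where $c$ is the only critical value of $R$ in $[b,a]$, and put
$$E(y)=(y_1^2+\cdots+y_{k-1}^2)/a^2+y_k^2/b^2.$$
The polynomial map $(q(z)^2E(y)-1)^2q(z)\,y$ is odd. Multiplying its homogeneous parts by powers of $|x|^2$, we obtain a homogeneous map $F$, of some degree $d$, with the same values on the unit sphere. It vanishes on $\{y=0\}$, and for $\theta=y/|y|$,
$$F(x)=|x|^d\,\Theta_\theta\big(R(z/|x|)\big)\,\theta,\qquad\Theta_\theta(r)=r\big(E(\theta)r^2-1\big)^2.$$
Thus $(F,z/|x|)$ is a system of coordinates on $\{F\ne0\}$, and $F$ satisfies (a). In these coordinates, the fibre of the closed tube over $\epsilon^d\sigma\theta$, for small $\sigma>0$, is
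\begin{equation}\label{fibre}
\{\Theta_\theta\circ R\ge\sigma\}=\{r_0\le R\le r_-\}\sqcup\{R\ge r_+\}.
\end{equation}
Here $r_0<r_-<r_+$ are the positive solutions of $\Theta_\theta(r)=\sigma$. They depend smoothly on $(\sigma,\theta)$. As $\sigma\to0$ we have $r_0\to0$ and $r_\pm\to E(\theta)^{-1/2}\in[b,a]$, uniformly in $\theta$. The fibre is transverse to $S_\epsilon$ exactly when $r_-\ne c\ne r_+$. The fibre of the open tube is given by the corresponding strict inequalities.

We shall choose $R$ so that $N_r$ changes by a non-trivial $h$-cobordism when $r$ crosses $c$. Let $\Omega_j$ be the group of $j$-th roots of unity, and let $L=S^3/\Omega_5$ be the lens space of the diagonal action on $(x_1,x_2)\in S^3\subset\C^2$. Put $\lambda=|x_2|^2$. Then $L$ is the union of the solid tori $T_1=\{\lambda\le\frac12\}$ and $T_2=\{\lambda\ge\frac12\}$, whose cores represent the same generator of $\pi_1(L)=\Z/5$. On $T_1$ we have coordinates
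$$w=(x_1/|x_1|)^5\in S^1,\qquad\zeta=x_2|x_1|/x_1,\qquad\text{with }|\zeta|^2=\lambda.$$
Extend $w$ to a smooth function $L\to\C$. For $m\ge10$, define on $L\times\C^2\times\R^{m-7}$
$$\psi=\lambda+\operatorname{Re}\big(w(u^2+v^3)\big)-|u|^4-|v|^6-|\xi|^2,$$
and let $A$ be the circle $\{\lambda=u=v=\xi=0\}$. This choice is suggested by Moser's result \cite{Mo} that a surgery on the trefoil yields $L$, although we shall not use that result.

Let $\omega\in\Omega_5\setminus\{1\}$. We write $\tor_\omega$ for the modulus of the Reidemeister torsion of the rank one local system in which the generator acts by $\omega$, when this system is acyclic. It is a simple homotopy invariant and satisfies
$$\tor_\omega(X\cup X')=\tor_\omega(X)\tor_\omega(X')/\tor_\omega(X\cap X').$$
For the mapping torus of a map $\mu$, with the local system pulled back from the circle, it equals $\prod_i|\det(1-\omega\mu_*|H_i)|^{(-1)^{i+1}}$. For the theory of torsion we refer to \cite{Mi3,Co2}.

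\begin{lemma}\label{model}
The value $0$ is an isolated critical value of $\psi$. The critical set on this level is $A$, and $|\nabla\psi|\ge\mathrm{const}\cdot\operatorname{dist}(\cdot,A)^2$ near $A$. For small $\kappa>0$, the compact manifolds $X_\pm=\{\psi\ge\pm\kappa\}$ have the following properties.
\begin{itemize}
\item[(i)] $X_-\setminus\mathring X_+$ is an $h$-cobordism.
\item[(ii)] $\tor_\omega(X_-)=|\omega-1|^{-2}$ and $\tor_\omega(X_+)=|\omega^2-1|^{-2}$.
\item[(iii)] Each of $X_-$, $X_+$ is a tubular neighbourhood of an embedded copy of $L$.
\end{itemize}
\end{lemma}

\begin{proof}
Near $A$ we have $|\nabla\psi|\ge\mathrm{const}\,(|\zeta|+|u|+|v|^2+|\xi|)$. The derivative of $\psi$ at $s=1$ along $(s^{1/2}u,s^{1/3}v,s\xi)$ is
$$\psi-\lambda-|u|^4-|v|^6-|\xi|^2,$$
which is negative on $\{\psi\le\lambda\}$ away from the zero section. This gives the first assertions. It also shows that $\{\psi\ge r\}$ is a disc bundle about the zero section over $\{\lambda>r\}$. In particular $X_-$ is a disc bundle over $L$, and $X_+$ is one over $T_2$.

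Let $X_1$ be the part of $X_+$ over $T_1$. The flow $(e^{is}w,e^{-is/2}u,e^{-is/3}v)$ makes $w:X_1\to S^1$ a bundle, with monodromy $\mu(u,v)=(-u,e^{-2\pi i/3}v)$. By Hardt's theorem, for small $\kappa$ the inclusion of its fibre in the set $\{w=1,\ \psi>0\}$ over $T_1$ is a homotopy equivalence.

In this set, move $\xi$, $U=u^2$ and $U'=v^3$ linearly to $0$, $\max(\operatorname{Re}U,0)$ and $\max(\operatorname{Re}U',0)$. The deformation lifts continuously to $(u,v)$ and does not decrease $\psi$. It retracts the set onto its intersection with the cone over the join $S^1*\Omega_2*\Omega_3$. On each generating line $(\sqrt s\,\zeta,sU,sU')$ of this cone,
$$\psi=s(|\zeta|^2+U+U')-s^2(U^2+U'^2),$$
so the intersection is a non-empty interval starting at, and excluding, $s=0$. Hence the fibre is homotopy equivalent to $S^1*\Omega_2*\Omega_3\simeq S^3\vee S^3$. On
$$H_3=\widetilde H_0(\Omega_2)\otimes\widetilde H_0(\Omega_3)=\Z^2$$
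the monodromy has characteristic polynomial $\Delta(t)=t^2-t+1$.

Thus $X_1\to T_1$ is an isomorphism on $\pi_1$. Since $\mu^6=1$ and $\Delta(1)=1$, the map $\mu_*^5-1$ is invertible on $H_3$. So the five-fold cover of $X_1$ is a homology circle. By the theorems of van Kampen, Mayer--Vietoris and Whitehead, $X_+\to L$ is a homotopy equivalence, and so is the inclusion $X_+\subset X_-$.

Each $X_\pm$ is homeomorphic to the product of $X_\pm\cap\{\xi=0\}$ with $D^{m-7}$, and $m-7\ge3$. So $\partial X_\pm$ is connected and $\pi_1(\partial X_\pm)=\pi_1(X_\pm)$. Now (i) follows from van Kampen's theorem, excision and duality.

The torsions of $T_i$, of $T_1\cap T_2$ and of $X_1$ are $|\omega-1|^{-1}$, $1$ and $|\Delta(\omega)|/|\omega-1|$. This proves (ii), because
$$|\Delta(\omega)|=\frac{|\omega^6-1|\,|\omega-1|}{|\omega^2-1|\,|\omega^3-1|}=\frac{|\omega-1|^2}{|\omega^2-1|^2}.$$

Since $2^2\equiv-1\pmod5$, some homotopy self-equivalence of $L$ squares the generator of $\pi_1$ \cite[\S29]{Co2}. Compose it with a homotopy inverse of $X_+\to L$. By (ii), $\tor_{\omega^2}(L)=\tor_\omega(X_+)$, so the Whitehead torsion of this composite $L\to X_+$ has modulus $1$ at $\omega$. The Whitehead group of $\Z/5=\langle t\rangle$ is infinite cyclic, generated by $t+t^{-1}-1$ \cite[\S6]{Mi3}, whose modulus at $\omega$ is not $1$. So the composite is a simple homotopy equivalence.

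Approximate it by an embedding in $\mathring X_+$. As in (i), the complement of an open tubular neighbourhood is an $h$-cobordism, now with zero torsion. The $s$-cobordism theorem gives (iii).
\end{proof}

\begin{lemma}\label{poly}
One can choose $q$, with $(b,c,a)=(1-\kappa,1,1+\kappa)$, so that $(N_b,N_a)$ is diffeomorphic to two disjoint copies of $(X_-,X_+)$.
\end{lemma}

\begin{proof}
As $L$ is parallelizable, $L\times\C^2\times\R^{m-7}$ embeds in $\mathring D^m\cap\{z_m>0\}$. Circles in this half-ball, and their tubular neighbourhoods, are unique up to isotopy. So we may assume that near $A$ the embedding is
$$z=\tfrac14\big(w\sqrt{1+\xi_1},\zeta,u,v,\xi_2,\ldots,\xi_{m-7}\big)+(0,\ldots,0,\tfrac12),$$
after replacing, if necessary, $\zeta$ by $w\zeta$ and $\xi_2$ by $-\xi_2$. These substitutions realize the four homotopy classes of framings and do not alter the formula for $\psi$.

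Choose a smooth, even, positive function $q_0$ on $D^m$ such that $R_0=\sqrt{1-|z|^2}\,q_0$ equals $1+\psi$ on $\{\psi\ge-2\kappa\}$, and is less than $1-2\kappa$ outside this set and its opposite. Near $A$, the functions $\zeta,u,v,\xi$ and $w\sqrt{1+\xi_1}$ are polynomials in $z$. The functions $1+\xi_1$ and $1-|z|^2$ are constant on $A$. Expanding their inverse square roots, we see that the $4$-jet of $q_0$ along $A$ is that of a polynomial. Since $z_m=\pm\frac12$ on $\pm A$, interpolation in $z_m$ gives an even polynomial $q_1$ with the same $4$-jet as $q_0$ along $A'=A\cup(-A)$.

Let $e$ be an even polynomial with zero set $A'$. The function $q_0-q_1$ is a $C^4$ limit of even smooth functions vanishing near $A'$. Dividing these by $e^4$ and using Weierstrass approximation, we find that $q_0$ is a $C^4$ limit of even polynomials $q=q_1+e^4p$. These have the same $3$-jet as $q_0$ along $A'$. Hence, near $A'$,
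$$|\nabla(R-R_0)|\le\mathrm{const}\,\|q-q_0\|_{C^4}\operatorname{dist}(\cdot,A')^3.$$
By Lemma \ref{model}, if $q$ is close to $q_0$, then no function $(1-s)R_0+sR$ with $0\le s\le1$ has a critical point outside $A'$ with value in $[b,a]$. The lemma follows by isotopy.
\end{proof}

The next lemma shows that the open tube does not detect an $h$-cobordism. For the use of exhaustions to trivialize submersions, compare \cite{Me}.

\begin{lemma}\label{open}
Let $C$ be a smooth $h$-cobordism of dimension at least $6$. Let $h:C\to[\alpha,\alpha']$ be smooth, with the ends of $C$ as its levels $\alpha<0<\alpha'$ and with $0$ as its only critical value. For every compact interval $J\subset(\alpha,\alpha')$, the projection of $Z=\{(z,r)\in C\times J:h(z)<r\}$ to $J$ is smoothly trivial, by a trivialization that leaves $z$ unchanged near $h^{-1}(\alpha)$.
\end{lemma}

\begin{proof}
For small $\nu>0$ we construct a smooth isotopy of compact domains $C_r\subset\{h<r\}$, $r\in J$, such that $C_r$ is a neighbourhood of $\{h\le r-\nu\}$.

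For $r\le\nu/4$ take $C_r=\{h\le r-\nu/2\}$. An $h$-cobordism of dimension at least $6$ with one end removed is a product \cite{St}. So $\{-\nu/4\le h<\nu/4\}$ is diffeomorphic to $h^{-1}(-\nu/4)\times[0,1)$. As $r$ goes from $\nu/4$ to $\nu/2$, enlarge $C_r$ along this product until it contains $\{h\le\nu/8\}$. For $r\ge\nu/2$, move its frontier by the flow of $\nabla h/|\nabla h|^2$. A small reparametrization smooths the two junctions.

Letting $\nu$ tend to $0$ fast enough, we obtain an exhaustion of $Z$ by compact sets $\bigcup_rC_r\times\{r\}$. Their frontiers are disjoint hypersurfaces, submersive over $J$. Lift $\partial/\partial r$ to a vector field tangent to all of them and equal to $\partial/\partial r$ near $h^{-1}(\alpha)\times J$. Each orbit stays in a compact set, so the flow trivializes $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Take $m=n-k$ and the map $F$ given by Lemma \ref{poly}.

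(i) Apply Lemma \ref{open} to $\pm(R-c)$ on $R^{-1}([b',a'])$, where $[b',a']$ is slightly larger than $[b,a]$. Since $r_0$ runs through small regular values of $R$, the families $\{r_0<R<r_-\}$ and $\{R>r_+\}$ are smoothly locally trivial.

(ii) All arcs are regular, so by Remark \ref{transv} each $M_F(\beta)$ has the form \eqref{fibre} with $r_\pm\ne c$. The set $N_{r_0}$ is a ball, because $R$ decreases radially near $\partial D^m$. By Lemma \ref{model}(iii), $N_{r_-}$ and $N_{r_+}$ are tubular neighbourhoods of embedded copies of $L\sqcup L$. Any two embeddings of $L\sqcup L$ in an $m$-ball are isotopic, since $m\ge8$. Hence $M_F(\beta)$ is diffeomorphic to
$$M=M'\sqcup(L\times D^{m-3})\sqcup(L\times D^{m-3}),$$
where $M'$ is the exterior of $L\sqcup L$ in $D^m$, which is simply connected.

(iii) The map $\phi$ inherits (a) and is equivariant under $O(k-1)$. The critical values of $\phi|_{S_1}$ form an invariant semialgebraic set of measure zero, so they avoid a punctured neighbourhood of $0$. By homogeneity, $\phi$ satisfies (b).

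Put $\theta=(\cos\vartheta,0,\ldots,0,\sin\vartheta)$ with $|\vartheta|<\pi/2$, and $p=\cos\vartheta$. For small $\sigma>0$,
$$M_\phi\cong B_1\cap\phi^{-1}(\sigma,0,\ldots,0)\cong\{(\vartheta,z):p\,\Theta_\theta(R(z))\ge\sigma\}.$$
Let $W$ be the open and closed part where $E(\theta)R^2>1$. It is defined by
$$\sqrt p\,\Big(b^{-2}R^2-1-(b^{-2}-a^{-2})R^2p^2\Big)\ge\sqrt{\sigma/R}.$$
For fixed $z$, the left-hand side is a negative or a concave function of $p$. So the projection $(\vartheta,z)\mapsto z$ maps $W_+=W\cap\{\vartheta\ge0\}$ onto a set $N_{r_1}$, with compact intervals as fibres. The slice $\vartheta=0$ is a set $N_{r_2}$. As $\sigma\to0$ we have $r_1\to b$ and $r_2\to a$.

By Chapman's theorem \cite{Ch}, a cell-like map between compact polyhedra is a simple homotopy equivalence. This applies to $W_+\to N_{r_1}$. Now $W$ is the union of two copies of $W_+$ along $N_{r_2}$. Each of its two components $W^0$ therefore has fundamental group $\Z/5$, and
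$$\tor_\omega(W^0)=\frac{\tor_\omega(X_-)^2}{\tor_\omega(X_+)}=\frac{|\omega^2-1|^2}{|\omega-1|^4}.$$
For $\omega=e^{2\pi i/5}$ this equals $1+2/\sqrt5>1$. The components of $M\times[-1,1]$ with fundamental group $\Z/5$ are copies of $L\times D^{m-2}$, and their torsions $|\omega^j-1|^{-2}$, $1\le j\le4$, are all less than $1$. Homeomorphisms preserve torsion \cite{Ch}, so $M_\phi\not\cong M\times[-1,1]$.
\end{proof}

\section{Further examples}

The first two examples use the general construction of Section 7.

\begin{example}
\emph{The closed tube can be a bundle when (a) holds and (b) fails.} Take $m=1$ and
$$R(z)=\int_0^{\sqrt{1-z^2}}(4s^2-1)^2\,ds,\qquad(b,c,a)=\big(\tfrac15,\tfrac4{15},1\big).$$
Since $R$ is strictly decreasing in $|z|$, the fibre \eqref{fibre} consists of three intervals whose end points vary continuously. So the closed tube is a bundle. But $r_+=c$ occurs for arbitrarily small $\sigma$, so (b) fails.
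\end{example}

\begin{example}
\emph{The closed tube can be a Serre fibration without being a bundle.} By \cite{Maz}, a homology sphere $\Sigma$ with $\pi_1(\Sigma)\ne1$ divides $S^4$ into two contractible pieces. Add the pair $(S^4,\Sigma)$ to $(S^4,S^3)$ by connected sum at two antipodal points, symmetrically, as in \cite{Loo}. The resulting hypersurface has an odd equation. By approximation we get a homogeneous polynomial $P$ on $\R^5$, with an isolated critical point, such that both sets $S^4\cap\{\pm P\ge0\}$ are contractible and their common boundary is not simply connected.

Take $m=5$ and $c=1$. Choose $q$ generic among those for which $P$ is the initial form of $R-1$ at a given point $z_0\ne0$ of $\mathring D^5$. Then $\pm z_0$ are the only critical points of $R$ on the level $1$. A fibre \eqref{fibre} with $r_+=1$ is not a manifold with boundary at $z_0$, so the closed tube is not a bundle.

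However, near $r=1$ all the local Milnor fibres of the function $r$ on the sets $\{(z,r):\pm(R(z)-r)\ge0\}$ are contractible. After triangulation, this says that all the complexes $\Lambda_\pm$ of Section 4 are contractible. So on each side of $r=1$ these families are mapping cylinders of PL maps with contractible point inverses, and hence Serre fibrations \cite[\S2]{Ha}. The closed tube is locally pulled back from them, so it is a Serre fibration too.
\end{example}

\begin{example}\label{noa}
\emph{Condition (a) cannot be omitted from Proposition \ref{inherit}.} Let
$$F(x,y,z,w)=\big(x^3+y(z-x),\ y,\ z-x\big).$$
This is a linear projection followed by a homeomorphism of $\R^3$, so both tubes are bundles. The fibre of $\phi=(f_1,f_2)$ in $B_\epsilon$ over a small value $(u,0)$ is a disc.

Now let $v>0$ and $c=\sqrt{\epsilon^2-v^2}$. The fibre over $(cv,v)$ is given by $y=v$ and $z=c+x-x^3/v$. On it, for $x=s\sqrt v$,
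$$x^2+y^2+z^2-\epsilon^2=2c\sqrt v\,(s-s^3)+O(v).$$
For small $v$ this is negative at $s=-\frac12$ and $s=2$, and positive at $s=\frac12$. So this fibre is disconnected in the ball, and neither tube of $\phi$ is a Serre fibration. Nevertheless $M_\phi(\gamma)$ is a disc for every arc $\gamma$, by Theorem \ref{composite}.
\end{example}

\end{document}
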